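# Realizable quantum geometry and optimal topological bound for bosonic Bogoliubov bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiparticle bands of bosonic Bogoliubov–de Gennes (BBdG) Hamiltonians carry a symplectic quantum geometric tensor (SQGT). It is known to be the difference of two positive tensors, associated with scattering and pair creation, whose integrated traces obey $K_s+K_p\ge|C|$ for Chern number $C$. However, it has remained open which tensors can occur and whether this bound can be improved. Here, we answer both questions. We prove that every smooth Hermitian tensor field whose curvature is closed and has quantized flux is the SQGT of a stable system, even at arbitrarily weak squeezing. Squeezing does constrain the two parts separately. If no mode holds more than $n$ bosons on average in the ground state, then $K_s+K_p\ge|C|+\frac2n[\sqrt{|C|}-\sqrt{(1+n)K_s}]_+^2$. This inequality is optimal: every pair of weights satisfying it is approached by finite-range models with eight modes per unit cell. We also solve a finite-range model whose Chern band has, depending on the squeezing, an identically vanishing symplectic metric or no interband scattering at all.

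*Introduction.*—Magnons, parametrically driven photons and condensate excitations are described by quadratic Hamiltonians that create and destroy bosons in pairs. Their normal modes are orthonormal in an indefinite inner product [1] and can form bands with nonzero Chern number [2–4]. Without pairing, the quantum geometric tensor [5] is positive semidefinite, so a Chern number enforces a minimal quantum metric [6]. This fact underlies bounds on superfluid weights [7] and topological gaps [8].

Tesfaye and Eckardt extended this tensor to BBdG systems [9]. They interpreted the real part of their SQGT as a distance between Bogoliubov modes and, building on Ref. [10], proposed to measure it through excitation rates. Further protocols [11] and applications to magnon dynamics [12] followed. Verma *et al.* isolated the contribution of the negative-norm modes, which enters with a minus sign [13]. Syljuåsen showed that the SQGT is in general indefinite, split it into two semidefinite sectors, and bounded the Chern number by the sum of their magnitudes [14]. To our knowledge, these are the strongest general constraints available. They use only the positivity of each sector, and they leave open which geometries exist.

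Here, we determine the set of all SQGTs and show that flux quantization is its only restriction. We then derive a topological bound that involves the squeezing of the ground state. It can exceed the bound of Ref. [14] by an arbitrarily large factor, and it is optimal for every nonzero Chern number and every squeezing. Finally, we solve a lattice model in which pair creation alone carries the Chern number. Complete proofs are given in the supplementary material (SM).

*Framework.*—Consider $N$ bosonic modes per unit cell, with quasimomentum $\mathbf k\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and

$$
\hat H=\tfrac12\sum_{\mathbf k}\hat\Psi_{\mathbf k}^\dagger\mathcal M(\mathbf k)\hat\Psi_{\mathbf k},\qquad \hat\Psi_{\mathbf k}=(\hat a_{\mathbf k},\hat a^\dagger_{-\mathbf k})^T. \tag{1}
$$

We assume throughout that $\mathcal M$ is smooth and positive definite, so the system is thermodynamically stable. Let $\tau=\mathrm{diag}(1_N,-1_N)$ and $\langle x,y\rangle=x^\dagger\tau y$. The dynamical matrix $\tau\mathcal M$ is diagonalized by [1]

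$$
W=\begin{pmatrix}U_{\mathbf k}&V^*_{-\mathbf k}\\V_{\mathbf k}&U^*_{-\mathbf k}\end{pmatrix},\qquad W^\dagger\tau W=W\tau W^\dagger=\tau. \tag{2}
$$

The first $N$ columns are the particle modes, with energies $\omega_m(\mathbf k)>0$. We denote the $\tau$-orthogonal projector onto their span by $\Pi$. The ground state has the one-body density matrix $V^*_{-\mathbf k}V^T_{-\mathbf k}$, and we quantify its squeezing by the largest mode occupation,

$$
\bar n=\max_{\mathbf k}\|V_{\mathbf k}\|^2, \tag{3}
$$

where $\|\cdot\|$ is the operator norm.

An isolated group of $\ell$ particle bands has local smooth $2N\times\ell$ frames $w$ with $\langle w,w\rangle=1_\ell$, and a projector $P=ww^\dagger\tau$. With $\xi_\mu=(1-P)\partial_\mu w$, the SQGT of Ref. [9] reads

$$
\eta_{\mu\nu}=\mathrm{Tr}\langle\xi_\mu,\xi_\nu\rangle=g_{\mu\nu}-\tfrac i2B_{\mu\nu}, \tag{4}
$$

with symplectic metric $g$ and Berry curvature $B$. Following Refs. [13,14], we write $\eta=\eta^s-\eta^p$, where

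$$
\eta^s_{\mu\nu}=\mathrm{Tr}\langle\xi_\mu,\Pi\xi_\nu\rangle,\qquad 
\eta^p_{\mu\nu}=-\mathrm{Tr}\langle\xi_\mu,(1-\Pi)\xi_\nu\rangle. \tag{5}
$$

Both sector tensors $\eta^{s,p}=g^{s,p}-\frac i2B^{s,p}$ are positive semidefinite. The first describes scattering into other particle bands, and the second describes pair creation. For $d=2$, the Chern number and the sector weights are

$$
C=\frac1{2\pi}\int B_{xy}\,d^2k,\qquad K_{s,p}=\frac1{2\pi}\int \mathrm{tr}\,g^{s,p}\,d^2k. \tag{6}
$$

In this notation, the trace bound of Ref. [14] is

$$
K_s+K_p\ge|C|. \tag{7}
$$

*Realizable symplectic quantum geometric tensors.*—We call a smooth real two-form *admissible* if it is closed and its flux through each coordinate two-torus lies in $2\pi\mathbb Z$. Every Berry curvature is admissible. Our first result is that no other condition is needed (SM, Sec. S2).

**Theorem 1.** *(a) A smooth Hermitian tensor field $\eta=g-\frac i2B$ on $\mathbb T^d$ is the SQGT of an isolated band of a stable BBdG Hamiltonian if and only if $B$ is admissible. The band can be chosen to be the lowest one, with any smooth dispersion $\omega(\mathbf k)>0$ and with arbitrarily small $\bar n$. The number of modes needed depends only on $d$, and $N=24$ suffices for $d=2$.*

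*(b) Let $X,Y$ be smooth positive semidefinite $d\times d$ matrix fields with $X+Y>0$. There is an isolated band with $\eta^s=X^2$ and $\eta^p=Y^2$ if and only if $-2\,\mathrm{Im}(X^2-Y^2)$ is admissible.*

Part (a) extends to groups of bands, for which the non-Abelian connection and the matrix-valued metric can be prescribed independently. The theorem is a Bogoliubov counterpart of the classical embedding theorems for Riemannian metrics [15], indefinite metrics [16] and connections [17]; see also Ref. [18]. Our construction is explicit and borrows Nash's use of small, rapid oscillations.

By part (a), the symplectic metric is independent of the curvature and of the dispersion. A Chern band can have a zero, negative definite or Lorentzian metric throughout the Brillouin zone, however small $\bar n$ is. Part (b) covers, in particular, all pairs of positive definite sector tensors. An improvement on Ref. [14] must therefore use some further property of the system.

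*Optimal topological bound.*—The occupation $\bar n$ is such a property. We write $[x]_+=\max(x,0)$.

**Theorem 2.** *Let $d=2$ and $n>0$.*

*(a) Every isolated group of particle bands of a stable BBdG Hamiltonian with $\bar n\le n$ satisfies*

$$
K_s+K_p\ \ge\ |C|+\frac2n\Big[\sqrt{|C|}-\sqrt{(1+n)K_s}\Big]_+^2. \tag{8}
$$

*(b) For every integer $C\neq0$, each pair $K_s,K_p\ge0$ satisfying Eq. (8) is a limit of the weights of isolated lowest bands with Chern number $C$. The Hamiltonians can be chosen stable and of finite range, with $N=8$ and $\bar n<n$.*

Equation (8) thus describes exactly the closure of the set of attainable weights.

The proof compares two expressions for $C$ (SM, Sec. S3). The first is the flux of $B^s-B^p$. The second is the Chern number of the ordinary band spanned by the upper components of $w$. If scattering is too weak to produce $C$, the second expression requires pair amplitudes of one circular polarization, and these count only with a factor $\sqrt n$. The same amplitudes enter the first expression with the wrong sign. They must be compensated by an equal weight of the opposite polarization, which gives the factor $2/n$.

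For a band without interband scattering, Eq. (8) becomes

$$
K_p\ge\Big(1+\frac2n\Big)|C|, \tag{9}
$$

whereas Eq. (7) requires only $K_p\ge|C|$. A band that saturates Eq. (7) must have $K_s\ge|C|/(1+n)$, so at most a fraction $n/(1+n)$ of its weight comes from pairs. For $n\to0$ at bounded $K_p$, the conventional bound $K_s\ge|C|$ returns even if $K_p$ does not vanish.

Reference [14] also bounds $|C|$ by quantum volumes. The refinement of Eq. (8) given in Eq. (S10) implies those bounds as well.

*Relation to linear response and band gaps.*—The quantities in Eq. (8) are observable. The number-conserving excitation rates of Ref. [9] yield $g^s$, as noted in Ref. [14]. The vacuum-subtracted total rates yield $g^s+g^p$ [14]. The occupation $\bar n$ follows from the one-body density matrix of the ground state.

The bound also constrains energies. For an isolated lowest band, define the scattering and pair thresholds

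$$
\Delta_s=\min_{\mathbf k}[\omega_2(\mathbf k)-\omega_1(\mathbf k)],\qquad \Delta_p=\min_{\mathbf k}[\omega_1(\mathbf k)+\omega_1(-\mathbf k)],
$$

and the $f$-sum $F=\frac1{4\pi}\int w^\dagger(\nabla^2_{\mathbf k}\mathcal M)w\,d^2k$. When $\Delta_s>\Delta_p$, Eq. (7) leads only to $F\ge|C|\Delta_p$, which does not involve the band gap. From Eq. (8) we obtain instead (SM, Sec. S5)

$$
F\ge|C|\left\{\Delta_p+\left[\frac{1+\bar n}{\Delta_s-\Delta_p}+\frac{\bar n}{2\Delta_p}\right]^{-1}\right\}. \tag{10}
$$

For $\bar n\to0$ this becomes $F\ge|C|\Delta_s$, the lattice form of the gap bound of Onishi and Fu [8].

*Application to a finite-range model.*—Take two modes $\hat a$ and six modes $\hat c$ on each site of a square lattice. We regard them as multiplets of spin $\frac12$ and $\frac52$, with spin matrices $\mathbf S$ and $\mathbf J$. We use the Qi–Wu–Zhang vector [19]

$$
\mathbf h=(\sin k_x,\ \sin k_y,\ 1-\cos k_x-\cos k_y),
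$$

with length $h$ and direction $\hat{\mathbf h}$. The Hamiltonian is

$$
\hat H=\sum_{\mathbf k}(\hat a^\dagger_{\mathbf k},\hat c_{-\mathbf k})\,H(\mathbf k)\begin{pmatrix}\hat a_{\mathbf k}\\ \hat c^\dagger_{-\mathbf k}\end{pmatrix}, \tag{11}
$$

$$
H=\begin{pmatrix}(2n+\frac12)h^2-\frac14\mathbf h\cdot\mathbf S&-2\sqrt{n(1+n)}\,T^\dagger\\[2pt]-2\sqrt{n(1+n)}\,T&(2n+\frac32)h^2+\frac14\mathbf h\cdot\mathbf J\end{pmatrix}. \tag{12}
$$

The $6\times2$ pairing matrix is built from Clebsch–Gordan coefficients and spherical harmonics,

$$
T_{m'm}=\sqrt{4\pi/3}\;\big\langle 2,m'-m;\tfrac12,m\big|\tfrac52,m'\big\rangle\;h^2\,Y^*_{2,m'-m}(\hat{\mathbf h}).
$$

All entries of $H$ are polynomials of degree at most two in $\mathbf h$, so the couplings extend over at most two lattice steps.

The model is stable for every $n\ge0$ and has $\bar n=n$. Its lowest band is isolated and has $|C|=1$ (SM, Sec. S6). Let $\eta^0=g^0-\frac i2B^0$ be the ordinary tensor of a spin $\frac12$ aligned with $\hat{\mathbf h}$. At every $\mathbf k$ we find

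$$
\eta^s=(1-2n)^2\eta^0,\qquad \eta^p=4n(1+n)\,\eta^0+8n\,(\eta^0)^*, \tag{13}
$$

and therefore

$$
g=(1-16n)\,g^0,\qquad B=B^0. \tag{14}
$$

At $n=1/16$, the symplectic metric of this Chern band vanishes identically.

At $n=1/2$, the scattering tensor vanishes identically. This also happens in the chain of Ref. [13], but here it coexists with a nonzero Chern number. A weak modulation of $\mathbf k$ then drives no first-order transitions into other particle bands, although the Berry curvature is unchanged. The pair weight is $K_p=\frac7{2\pi}\int\mathrm{tr}\,g^0\,d^2k\ge7$. For comparison, Eq. (9) requires $K_p\ge5$ and Eq. (7) requires $K_p\ge1$.

*Conclusion.*—We have shown that the SQGT is constrained only by the closedness and flux quantization of its curvature. We have also found the optimal relation between the scattering weight, the pair weight, the Chern number and the squeezing.

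These results have limits. The couplings in Theorem 1 decay faster than any power but need not have finite range, and their range grows as $\bar n\to0$. Systems with fewer than eight modes may obey inequalities stronger than Eq. (8). Near a Goldstone mode $\bar n$ can diverge, and the additional term in Eq. (8) is then lost. Optimal bounds for two-mode lattices and for gapless condensates remain open.

# Supplementary Material

## S1. Parent Hamiltonians

We first reduce the construction of stable Hamiltonians to that of subspaces. Let $\tau=\mathrm{diag}(1_{N_a},-1_{N_c})$ in this section and in the constructions that use it. A maximal positive definite subspace of $\mathbb C^{N_a+N_c}$ is the graph $\{(x;Zx)\}$ of an $N_c\times N_a$ matrix with $\|Z\|<1$. The semicolon separates upper from lower components.

Suppose that $Z(\mathbf k)$ is smooth and that its graph contains a smooth family of $\ell$-dimensional subspaces. Let $\Pi$ and $P$ be the $\tau$-orthogonal projectors onto the graph and onto these subspaces. For smooth $\omega(\mathbf k)>0$ and a constant $\Omega>\max\omega$, set

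$$
H=\omega\,\tau P+\Omega\,\tau(\Pi-P)-\Omega\,\tau(1-\Pi). \tag{S1}
$$

The matrices $\tau P$, $\tau(\Pi-P)$ and $-\tau(1-\Pi)$ are Hermitian and positive semidefinite, and they have no common kernel. Hence $H>0$.

Inserting $H$ into Eq. (11) gives a BBdG Hamiltonian with $N=N_a+N_c$ modes. Its Nambu matrix is $H(\mathbf k)\oplus H(-\mathbf k)^*$, acting on $(\hat a_{\mathbf k},\hat c^\dagger_{-\mathbf k})$ and $(\hat a^\dagger_{-\mathbf k},\hat c_{\mathbf k})$. It is positive definite and obeys the particle-hole constraint automatically.

The particle energies at $\mathbf k$ are the positive eigenvalues of $\tau H(\mathbf k)$ and the moduli of the negative eigenvalues of $\tau H(-\mathbf k)$. Thus $P$ describes an isolated lowest group of bands with energy $\omega$. The block decomposition is independent of $\mathbf k$, so Eqs. (4) and (5) can be evaluated within the first block.

That block has the pseudo-orthonormal particle and hole bases

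$$
(1;Z)(1-Z^\dagger Z)^{-1/2},\qquad (Z^\dagger;1)(1-ZZ^\dagger)^{-1/2}.
$$

Their off-diagonal blocks have the same norm, which gives

$$
\bar n=\max_{\mathbf k}\frac{\|Z\|^2}{1-\|Z\|^2}. \tag{S2}
$$

## S2. Realization of prescribed tensors

The one-form $\langle w,dw\rangle$ defines a unitary connection. For a single band its curvature is $B$, so $B$ is admissible. This proves necessity in both parts of Theorem 1.

For sufficiency we use two standard facts. Every admissible form is the curvature of a unitary connection on a Hermitian line bundle [20]. Every Hermitian bundle of rank $\ell$ over a compact $d$-manifold embeds isometrically in the trivial bundle of rank $L=\ell+\lfloor d/2\rfloor$ [21].

### A. Prescribed connection and metric

We treat general $\ell$. Let a Hermitian bundle with a unitary connection be given. Let $\mathsf g_{\mu\nu}=\mathsf g_{\nu\mu}$ be smooth, gauge-covariant Hermitian $\ell\times\ell$ matrices. We construct bands that have this connection and satisfy

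$$
\tfrac12\big(\langle\xi_\mu,\xi_\nu\rangle+\langle\xi_\nu,\xi_\mu\rangle\big)=\mathsf g_{\mu\nu}.
$$

The embedding provides local $L\times\ell$ frames $u$ with $u^\dagger u=1$. Put $\xi^0_\mu=(1-uu^\dagger)\partial_\mu u$, and let $\mathsf g^0_{\mu\nu}$ be the part of $\xi^{0\dagger}_\mu\xi^0_\nu$ symmetric in $\mu,\nu$. The prescribed connection has the form $u^\dagger\partial_\mu u+i\alpha_\mu$, with $\alpha_\mu$ Hermitian and gauge covariant.

Let $\mathbf R$ run over the $(d+1)(d+2)/2$ lattice vectors $\mathbf 0$, $\pm\mathbf e_\mu$ and $\mathbf e_\mu+\mathbf e_\nu$ with $\mu<\nu$. Take an integer $\Lambda\ge1$, constants $\epsilon_{\mathbf R}>0$, and gauge-covariant Hermitian matrices $\rho_{\mathbf R}(\mathbf k)$ with $\sum_{\mathbf R}\rho_{\mathbf R}=1$. We define $w=(w^+;w^-)$ by stacking the blocks

$$
w^\pm_{\mathbf R}=f_{\mathbf R}\Big(\epsilon_{\mathbf R}\pm\frac{\rho_{\mathbf R}}{4\epsilon_{\mathbf R}}\Big),\qquad f_{\mathbf R}=e^{i\Lambda\mathbf R\cdot\mathbf k}u. \tag{S3}
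$$

A change of frame $u\to uG$ gives $w\to wG$, so the span of $w$ is globally defined.

In the indefinite product only the cross terms survive. If each of $D,D'$ is the identity or a partial derivative, then

$$
\langle Dw,D'w\rangle=\frac12\sum_{\mathbf R}\Big[(Df_{\mathbf R})^\dagger D'(f_{\mathbf R}\rho_{\mathbf R})+\big(D(f_{\mathbf R}\rho_{\mathbf R})\big)^\dagger D'f_{\mathbf R}\Big].
$$

In particular, $\langle w,w\rangle=1$. At a given point, choose the frame so that $u^\dagger\partial_\mu u=0$ there. Using $\sum_{\mathbf R}\partial_\mu\rho_{\mathbf R}=0$, we obtain

$$
\begin{aligned}
\langle w,\partial_\mu w\rangle&=i\Lambda\sum_{\mathbf R}R_\mu\rho_{\mathbf R},\\
\langle\partial_\mu w,\partial_\nu w\rangle&=\xi^{0\dagger}_\mu\xi^0_\nu+\Lambda^2\sum_{\mathbf R}R_\mu R_\nu\rho_{\mathbf R}+\frac{i\Lambda}2\sum_{\mathbf R}(R_\nu\partial_\mu-R_\mu\partial_\nu)\rho_{\mathbf R}.
\end{aligned}\tag{S4}
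$$

The last term is antisymmetric in $\mu,\nu$. Moreover,

$$
\langle\xi_\mu,\xi_\nu\rangle=\langle\partial_\mu w,\partial_\nu w\rangle-\langle\partial_\mu w,w\rangle\langle w,\partial_\nu w\rangle.
$$

The connection and the metric therefore take their prescribed values if

$$
\sum_{\mathbf R}R_\mu\rho_{\mathbf R}=\frac{\alpha_\mu}\Lambda,\qquad \sum_{\mathbf R}R_\mu R_\nu\rho_{\mathbf R}=\frac{t_{\mu\nu}}{\Lambda^2},
$$

where $t_{\mu\nu}=\mathsf g_{\mu\nu}-\mathsf g^0_{\mu\nu}+\frac12\{\alpha_\mu,\alpha_\nu\}$. These equations are linear and algebraic, and the $\rho_{\mathbf R}$ need not be positive. The solution is

$$
\begin{aligned}
\rho_{\mathbf e_\mu+\mathbf e_\nu}&=\frac{t_{\mu\nu}}{\Lambda^2},&
\rho_{\mathbf e_\mu}&=\frac{t_{\mu\mu}}{2\Lambda^2}+\frac{\alpha_\mu}{2\Lambda}-\sum_{\nu\ne\mu}\frac{t_{\mu\nu}}{\Lambda^2},\\
\rho_{-\mathbf e_\mu}&=\frac{t_{\mu\mu}}{2\Lambda^2}-\frac{\alpha_\mu}{2\Lambda},&
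\rho_{\mathbf 0}&=1-\sum_{\mathbf R\ne\mathbf 0}\rho_{\mathbf R}.
\end{aligned}\tag{S5}
$$

The prescribed geometry is thus realized exactly for every $\Lambda$.

Now choose $\epsilon_{\mathbf 0}=\frac12$ and $\epsilon_{\mathbf R}=\Lambda^{-1/2}$ for $\mathbf R\neq\mathbf 0$. Since $\rho_{\mathbf R\neq\mathbf 0}=O(\Lambda^{-1})$, we have $w^-=O(\Lambda^{-1/2})$ uniformly in $\mathbf k$. The matrix

$$
Z=w^-(w^{+\dagger}w^+)^{-1}w^{+\dagger}
$$

is gauge invariant, and its graph contains the span of $w$. From $w^{+\dagger}w^+=1+w^{-\dagger}w^-$ we get $\|Z\|^2=\|w^-\|^2/(1+\|w^-\|^2)$.

Section S1 now gives a stable Hamiltonian with any dispersion, with $\bar n=O(\Lambda^{-1})$ and $N=L(d+1)(d+2)$. This proves Theorem 1(a) and its non-Abelian extension.

### B. Prescribed sector tensors

Let $\ell=1$, and construct $w$ as above with $\eta=X^2-Y^2$. It remains to choose $\Pi$.

Put $\chi=(\cos k_1,\sin k_1,\dots,\cos k_d,\sin k_d)^T$ and append the same block $\chi\otimes u$ to both $w^+$ and $w^-$. This changes no inner product among $w$ and its derivatives. In the new components define

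$$
z_\mu=\tfrac12(\partial_\mu\chi\otimes u;\,-\partial_\mu\chi\otimes u).
$$

We collect the columns $\xi_\mu$ and $z_\mu$ into matrices $\xi$ and $z$. Since $\partial_\mu\chi\cdot\chi=0$ and $\partial_\mu\chi\cdot\partial_\nu\chi=\delta_{\mu\nu}$,

$$
\langle z,w\rangle=0,\qquad\langle z,z\rangle=0,\qquad\langle z,\xi\rangle=1_d,\qquad\langle\xi,\xi\rangle=X^2-Y^2.
$$

With $\Sigma=X+Y$, set

$$
e_+=(\xi+z\Sigma Y)\Sigma^{-1},\qquad e_-=(\xi-z\Sigma X)\Sigma^{-1}. \tag{S6}
$$

Both are orthogonal to $w$. Direct multiplication gives $\langle e_\pm,e_\pm\rangle=\pm1_d$ and $\langle e_+,e_-\rangle=0$. The identity $Y\Sigma^{-1}X=X-X\Sigma^{-1}X=X\Sigma^{-1}Y$ gives

$$
\xi=e_+X+e_-Y.
$$

The $\tau$-orthogonal complement of $w,e_+,e_-$ is a smooth bundle on which the indefinite product is nondegenerate. The Euclidean compression of $\tau$ to it is therefore invertible. Its positive and negative spectral subspaces are smooth and $\tau$-orthogonal.

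Let $\Pi$ project onto the span of $w$, $e_+$ and this positive subspace. That span is maximal positive definite, so Sec. S1 applies. We have $\Pi\xi=e_+X$ and $(1-\Pi)\xi=e_-Y$, hence $\eta^s=X^2$ and $\eta^p=Y^2$. This proves Theorem 1(b).

## S3. Derivation of the topological bound

We compare the Bogoliubov bands with ordinary bands of the same Chern number. Comparisons of this kind have been used for BBdG topology [4] and for non-Hermitian bounds [22]. The additional step here is a sector-resolved estimate in each circular polarization.

Write $w=(u;v)$, so that $u^\dagger u=1+v^\dagger v\ge1$. The frame $\tilde u=u(u^\dagger u)^{-1/2}$ is orthonormal in $\mathbb C^N$. Let $\tilde Q=1-\tilde u\tilde u^\dagger$, and let $\tilde g-\frac i2\tilde B$ be the ordinary quantum geometric tensor of $\tilde u$.

A unitary change $w\to wG$ gives $\tilde u\to\tilde uG$. The one-form $\mathrm{Tr}(\langle w,dw\rangle-\tilde u^\dagger d\tilde u)$ is therefore globally defined, and Stokes' theorem gives $\int\tilde B_{xy}\,d^2k=2\pi C$. Reversing the orientation if necessary, we assume $C\ge0$.

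For any Hermitian tensor and $\varepsilon=(1,\pm i)^T$ one has $\varepsilon^\dagger\eta\varepsilon=\mathrm{tr}\,g\pm B_{xy}$. If the tensor is positive semidefinite, then

$$
|B_{xy}|\le2\sqrt{\det g}\le\mathrm{tr}\,g. \tag{S7}
$$

Let $\partial_+=\partial_x+i\partial_y$ and expand $(1-P)\partial_+w=W(x;y)$ in normal modes. With the Frobenius norm $\|\cdot\|_F$, Eq. (5) gives

$$
\|x\|_F^2=\mathrm{tr}\,g^s+B^s_{xy},\qquad\|y\|_F^2=\mathrm{tr}\,g^p+B^p_{xy}.
$$

The upper block of the expansion reads $\partial_+u-u\langle w,\partial_+w\rangle=U_{\mathbf k}x+V^*_{-\mathbf k}y$. Since $\tilde Qu=0$,

$$
\tilde Q\,\partial_+\tilde u=\tilde Q\,(U_{\mathbf k}x+V^*_{-\mathbf k}y)(u^\dagger u)^{-1/2}.
$$

Both outer factors on the right have norm at most one. By assumption $\|V^*_{-\mathbf k}\|^2\le n$. Equation (2) gives $U_{\mathbf k}U_{\mathbf k}^\dagger=1+V^*_{-\mathbf k}V^T_{-\mathbf k}$, so $\|U_{\mathbf k}\|^2\le1+n$. At every $\mathbf k$ we thus have

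$$
2\tilde B_{xy}\le\mathrm{tr}\,\tilde g+\tilde B_{xy}=\|\tilde Q\,\partial_+\tilde u\|_F^2\le\big(\sqrt{1+n}\,\|x\|_F+\sqrt n\,\|y\|_F\big)^2. \tag{S8}
$$

Define the sector fluxes and volumes

$$
C_{s,p}=\frac1{2\pi}\int B^{s,p}_{xy}\,d^2k,\qquad \mathcal V_{s,p}=\frac1\pi\int\sqrt{\det g^{s,p}}\,d^2k.
$$

Integrating Eq. (S8) and applying the triangle inequality in $L^2$, we find

$$
\sqrt{2C}\le\sqrt{(1+n)(K_s+C_s)}+\sqrt{n(K_p+C_p)}. \tag{S9}
$$

We have $C_p=C_s-C$, and Eq. (S7) gives $C_s\le\mathcal V_s$. Solving Eq. (S9) for its last term yields

$$
\mathcal V_s+K_p\ge|C|+\frac1n\Big[\sqrt{2|C|}-\sqrt{(1+n)(K_s+\mathcal V_s)}\Big]_+^2. \tag{S10}
$$

Since $\mathcal V_s\le K_s$, this proves Theorem 2(a).

The same proof applies on any closed oriented parameter surface with any Riemannian metric $\gamma$. One works in oriented orthonormal frames and uses the weights $K_{s,p}=\frac1{2\pi}\int\sqrt{\det\gamma}\,\gamma^{\mu\nu}g^{s,p}_{\mu\nu}\,d^2k$.

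In particular, take $\gamma=g^p+\epsilon\gamma_0$ with a fixed metric $\gamma_0$. Then $K_p\le\frac1\pi\int\sqrt{\det\gamma}\,d^2k$, which tends to $\mathcal V_p$ as $\epsilon\to0$. Dropping the last term of Eq. (S10) therefore recovers $\mathcal V_s+\mathcal V_p\ge|C|$, the strongest of the Chern-number bounds in Ref. [14].

## S4. Optimality of the bound

Throughout this section $C\neq0$ and $n=\sinh^2r$.

### A. Ordinary seed bands

We need two-component ordinary bands $u$ with Chern number $C$ and any weight $K_0=\frac1{2\pi}\int\mathrm{tr}\,g^0\,d^2k>|C|$. We start from a truncated Belavin–Polyakov soliton [23] on $[-\pi,\pi]^2$,

$$
u\propto\big(1,\ \delta\,\varphi(|\mathbf k|)\,(k_x\pm ik_y)^{-|C|}\big)^T.
$$

The smooth cutoff $\varphi$ equals one for $|\mathbf k|\le1$ and zero for $|\mathbf k|\ge2$. The projector $uu^\dagger$ is smooth, and one choice of sign gives Chern number $C$.

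In the unit disk $\mathrm{tr}\,g^0=\mathrm{sgn}(C)B^0_{xy}$, and outside it both quantities are $O(\delta^2)$. Hence $K_0=|C|+O(\delta^2)$.

In the region $|\mathbf k|>2$ we may replace $u$ by $(\cos\lambda\vartheta,\sin\lambda\vartheta)^T$, where $\vartheta$ is a nonzero real bump function supported there. This keeps $C$ fixed and raises $K_0$ by a positive multiple of $\lambda^2$. All values $K_0>|C|$ therefore occur.

### B. Bogoliubov bands

Complete $u$ locally to an orthonormal basis $u,u'$ of $\mathbb C^2$, and define

$$
\zeta_\mu=u'^\dagger\partial_\mu u,\qquad\hat{\mathbf h}=u^\dagger\boldsymbol\sigma u,\qquad\mathbf e=u^\dagger\boldsymbol\sigma u'/\sqrt2.
$$

Then $\eta^0_{\mu\nu}=\zeta_\mu^*\zeta_\nu$ and $\partial_\mu\hat{\mathbf h}=\sqrt2(\zeta_\mu\mathbf e+\zeta_\mu^*\mathbf e^*)$. The vectors $\mathbf e,\mathbf e^*\in\mathbb C^3$ are orthonormal.

Let $\Phi=\mathrm{diag}(e^{i\Lambda\hat h_1},e^{i\Lambda\hat h_2},e^{i\Lambda\hat h_3})$. The vectors $f=(\Phi\mathbf e)\otimes u$ and $f'=(\Phi\mathbf e^*)\otimes u$ are orthonormal in $\mathbb C^6$. For fixed $b\ge0$ and $0\le\beta<r$, set

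$$
v=\frac{b}{i\sqrt2\,\Lambda}\big[\Phi\,(1,1,1)^T\big]\otimes u,\qquad 
w=\frac{(u;v)}{\sqrt{1-|v|^2}},\qquad 
Z=vu^\dagger+\tanh\beta\;fu'^\dagger. \tag{S11}
$$

The matrix $Z$ does not depend on the phases of $u$ and $u'$, so it is globally smooth. Its graph contains $w$. Moreover, $|v|^2=3b^2/(2\Lambda^2)$ is constant and $\|Z\|\le\tanh\beta+|v|$.

For large $\Lambda$, Sec. S1 thus gives a stable Hamiltonian with $N=2+6$ and $\bar n<n$. Its lowest band has Chern number $C$, because the upper block of $w$ is proportional to $u$ (Sec. S3).

Although $v$ is small, its derivative is not. Uniformly in $\mathbf k$,

$$
\xi_\mu=\zeta_\mu\,(u';bf)+\zeta_\mu^*\,(0;bf')+O(\Lambda^{-1}). \tag{S12}
$$

Equation (5) contains $\Pi$ but none of its derivatives. Up to $O(\Lambda^{-1})$, we may therefore compute $\Pi$ from $Z_0=\tanh\beta\,fu'^\dagger$.

For $Z_0$, the vector $p_+=(\cosh\beta\,u';\sinh\beta\,f)$ is a normalized particle vector. The vectors $p_-=(\sinh\beta\,u';\cosh\beta\,f)$ and $(0;f')$ are orthogonal normalized hole vectors. We have $(u';bf)=xp_++yp_-$ with the real numbers

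$$
x=\cosh\beta-b\sinh\beta,\qquad y=b\cosh\beta-\sinh\beta.
$$

As $\Lambda\to\infty$, it follows that $\eta^s\to x^2\eta^0$ and $\eta^p\to y^2\eta^0+b^2(\eta^0)^*$ uniformly. Using $x^2-y^2=1-b^2$, we obtain

$$
K_s\to x^2K_0,\qquad K_s+K_p\to(1+2y^2)K_0. \tag{S13}
$$

By continuity, the values with $\beta=r$ or $K_0=|C|$ are also limits of attainable weights.

### C. Choice of parameters

Let $K_s,K_p\ge0$ satisfy Eq. (8). We choose $K_0$ as the solution of

$$
K_s+K_p=K_0+\frac2n\Big[\sqrt{K_0}-\sqrt{(1+n)K_s}\Big]_+^2. \tag{S14}
$$

The right-hand side is continuous, strictly increasing and unbounded in $K_0$. It does not exceed the left-hand side at $K_0=|C|$ or at $K_0=K_s$. The solution therefore exists and obeys $K_0\ge\max(|C|,K_s)$.

Put $x=\sqrt{K_s/K_0}\in[0,1]$. This value of $x$ is obtained as follows.

- If $x\cosh r\ge1$, take $\cosh\beta=1/x$ and $b=\tanh\beta$. Then $y=0$.
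- Otherwise, take $\beta=r$ and $b=(\cosh r-x)/\sinh r$. Then $y=(1-x\cosh r)/\sinh r$.

In both cases $y=[1-x\sqrt{1+n}\,]_+/\sqrt n$. By Eq. (S14), the limits in Eq. (S13) are the prescribed weights.

Finally, we truncate the Fourier series of $H$ at fixed $\Lambda$. Symmetric truncations are Hermitian and converge to $H$ together with their first derivatives. Positivity, isolation of the band and $\bar n<n$ are open conditions. The spectral projectors, written as contour integrals of the resolvent, also converge together with their first derivatives. The weights therefore converge, and the integer $C$ is eventually unchanged. This proves Theorem 2(b).

## S5. Sum rule and gap bound

Let $w$ be the lowest mode and $A=\mathcal M-\omega_1\tau$, so that $Aw=0$. Differentiating once gives $(\partial_\mu A)w=-A\,\partial_\mu w$. Differentiating twice and multiplying by $w^\dagger$ then gives

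$$
w^\dagger(\partial_\mu^2\mathcal M)w-\partial_\mu^2\omega_1=2\,\xi_\mu^\dagger A\,\xi_\mu.
$$

With $\xi_\mu=W(x;y)$, we have

$$
\xi_\mu^\dagger A\,\xi_\mu=\sum_{m>1}[\omega_m(\mathbf k)-\omega_1(\mathbf k)]|x_m|^2+\sum_m[\omega_m(-\mathbf k)+\omega_1(\mathbf k)]|y_m|^2\ge\Delta_sg^s_{\mu\mu}+\Delta_pg^p_{\mu\mu}.
$$

The term $\partial_\mu^2\omega_1$ integrates to zero. With $E=(K_s+K_p-|C|)/2\ge0$, we obtain

$$
F\ge\Delta_sK_s+\Delta_pK_p=\Delta_p|C|+(\Delta_s-\Delta_p)K_s+2\Delta_pE. \tag{S15}
$$

Equation (S9) implies $\sqrt{|C|}\le\sqrt{(1+\bar n)K_s}+\sqrt{\bar nE}$. For $\Delta_s>\Delta_p$, the Cauchy–Schwarz inequality gives

$$
|C|\le\Big[\frac{1+\bar n}{\Delta_s-\Delta_p}+\frac{\bar n}{2\Delta_p}\Big]\big[(\Delta_s-\Delta_p)K_s+2\Delta_pE\big].
$$

Together with Eq. (S15), this proves Eq. (10).

## S6. Solution of the finite-range model

Let $c=\sqrt{1+n}$ and $s=\sqrt n$. The length of $\mathbf h$ is even in $\mathbf k$ and obeys

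$$
h^2=1+2(1-\cos k_x)(1-\cos k_y)\ge1.
$$

The south pole has the single regular preimage $\mathbf k=\mathbf 0$ under $\hat{\mathbf h}$, so this map has degree $\pm1$.

Choose locally a smooth rotation that takes $\mathbf e_z$ to $\hat{\mathbf h}$, and let $\mathcal R_j$ be its spin-$j$ representation. The numbers $\sqrt{4\pi/5}\,Y^*_{2q}(\hat{\mathbf h})$ are the components of $\mathcal R_2|2,0\rangle$. Also, $\langle2,0;\frac12,\pm\frac12|\frac52,\pm\frac12\rangle=\sqrt{3/5}$. Rotational covariance of the Clebsch–Gordan map then gives

$$
T=h^2\,\mathcal R_{5/2}\sum_{m=\pm1/2}\big|\tfrac52,m\big\rangle\big\langle\tfrac12,m\big|\;\mathcal R_{1/2}^\dagger.
$$

In the basis rotated by $\mathcal R=\mathcal R_{1/2}\oplus\mathcal R_{5/2}$, the matrix $\tau H$ conserves $m$. For $m=\pm\frac12$ it reads

$$
h^2\begin{pmatrix}c^2+s^2&-2cs\\2cs&-c^2-s^2\end{pmatrix}-\frac{h^2}2-\frac{mh}4.
$$

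The full eigensystem is as follows.

| Sector | Eigenvector | $\tau$-norm | Eigenvalue |
|---|---|---|---|
| $m=\pm\frac12$ | $(c;s)$ | $+1$ | $\frac12h^2-\frac m4h$ |
| $m=\pm\frac12$ | $(s;c)$ | $-1$ | $-\frac32h^2-\frac m4h$ |
| $m=\pm\frac32,\pm\frac52$ | $(0;1)$ | $-1$ | $-(2n+\frac32)h^2-\frac m4h$ |

Since $h\ge1$, each eigenvalue has the sign of its norm, so $H>0$. The negative eigenvalues have modulus at least $\frac32h^2-\frac58h\ge\frac12h^2+\frac38h$.

The lowest particle band is therefore $\omega_1=\frac12h^2-\frac18h$, with direct gap $h/4$. Its mode is

$$
w=\mathcal R\big(c\,|\tfrac12,\tfrac12\rangle;\ s\,|\tfrac52,\tfrac12\rangle\big).
$$

The particle subspace has $\|Z\|=s/c$, so Eq. (S2) gives $\bar n=n$.

In every representation,

$$
\mathcal R_j^\dagger\partial_\mu\mathcal R_j=\zeta_\mu J_--\zeta_\mu^*J_++i\kappa_\mu J_z,
$$

with the same complex $\zeta_\mu$ and real $\kappa_\mu$. For spin $\frac12$ this gives $\eta^0_{\mu\nu}=\zeta^*_\mu\zeta_\nu$. For spin $\frac52$ we use $J_-|\frac52,\frac12\rangle=3|\frac52,-\frac12\rangle$ and $J_+|\frac52,\frac12\rangle=\sqrt8\,|\frac52,\frac32\rangle$. The $J_z$ term is parallel to $w$ and drops out of $\xi_\mu$, leaving

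$$
\mathcal R^\dagger\xi_\mu=\zeta_\mu\big(c\,|\tfrac12,-\tfrac12\rangle;\ 3s\,|\tfrac52,-\tfrac12\rangle\big)-\sqrt8\,s\,\zeta_\mu^*\big(0;\ |\tfrac52,\tfrac32\rangle\big). \tag{S16}
$$

In the sector $m=-\frac12$,

$$
(c;3s)=(1-2n)\,(c;s)+2cs\,(s;c).
$$

The scattering amplitude is thus $(1-2n)\zeta_\mu$, and the two pair amplitudes are $2cs\,\zeta_\mu$ and $-\sqrt8\,s\,\zeta_\mu^*$. Inserting them into Eq. (5) gives Eq. (13). The difference of the two sector tensors is $\eta=(1-8n)\eta^0-8n(\eta^0)^*$, which is Eq. (14). Since $B=B^0$ and $\hat{\mathbf h}$ has degree $\pm1$, the band has $|C|=1$ for every $n$.
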